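# The Generalized Łoś–Tarski Theorem for Theories, and its Range over Hereditary Graph Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Łoś–Tarski theorem GLT(k) of Sankaran, Adsul and Chakraborty identifies the first order sentences preserved under substructures modulo $k$-cruxes with the $\exists^k\forall^*$ sentences. Its extension to theories was known only under a hypothesis on saturated models. We prove the extension unconditionally and show that the hypothesis is false. We also characterize $\exists^k\forall^*$ theories exactly, and show that the theories with $k$-cruxes admit no syntactic characterization.

Over finite structures, Sankaran derived GLT(k) from the equivalent bounded substructure property. We prove a converse, and use it to determine the range of the theorem for graphs. For each $k$, a hereditary graph class satisfies GLT(k) over all hereditary subclasses of its labelled expansions if and only if it is well-quasi-ordered with two labels. The same condition characterizes the MSO version of GLT(k) over the labelled expansions themselves.

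## 1. Introduction

The Łoś–Tarski theorem says that a first order (FO) sentence is preserved under substructures exactly when it is equivalent to a universal sentence. Sankaran's thesis [12], building on [15], weakens the preservation requirement. A sentence is $PSC(k)$ if each of its models has at most $k$ elements, a *crux*, such that all substructures containing them are again models. The main theorem of the thesis, GLT(k), is that these are the $\exists^k\forall^*$ sentences.

The thesis carries GLT(k) in two directions, and in both it stops short of a characterization. For theories, it proves that $PSC(k)$ theories are $\exists^k\forall^*$ theories assuming its Hypothesis 5.2.2; the result is still conditional in [13]. For finite structures, it gives a sufficient condition for GLT(k), the equivalent bounded substructure property (EBSP). It also gives a necessary condition for $k\ge2$, bounded induced path lengths. Later work strengthened the failure over the class of all finite structures [4, 14], and studied the case $k=0$ over special classes [7, 9]. This leaves two questions.

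**Q1.** Does GLT(k) extend to theories with no hypothesis?

**Q2.** Over exactly which hereditary classes of finite structures does GLT(k) hold?

### 1.1 Our results

**Results in the classical model theory context.** The answer to Q1 is yes. It follows from an exact semantic characterization of $\exists^k\forall^*$ theories (Theorem 3.1). Hypothesis 5.2.2 itself is false for every $k\geq1$, and no syntactic class captures the $PSC(k)$ theories exactly (Theorem 3.2). The thesis lists these as open in its Chapter 6.

**Results in the finite model theory context.** All the main examples in [12] satisfy GLT(k) robustly: one may add labels and pass to hereditary subclasses. We show that for every hereditary class of finite relational structures, this robust form of GLT(k) is *equivalent* to EBSP for the labelled expansions, and does not depend on $k$ (Theorem 4.1).

For graphs we identify these classes: they are those that are well-quasi-ordered with two labels (Theorem 7.1). In particular the FO and MSO versions of EBSP coincide for labelled hereditary graph classes. This answers, for labelled graphs, the questions in Chapter 12 of [12] about the relation of EBSP to well-quasi-ordering and about its structural characterization.

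For $k\ge1$, passing to subclasses is unnecessary if the class has bounded clique-width or is pattern-free. The reason is that GLT(k) fails over suitable labellings of any class containing long *twisted paths* (Theorem 6.1). Ordinary paths are a special case. Hence, given enough unary predicates, GLT(1) fails over forests and over graphs of bounded degree, a case left open in [12].

We do not know whether passing to subclasses is unnecessary for all classes. Section 8 describes the remaining case, and there we also refute a conjecture of Lopez on transducing paths.

Theorem 7.1 relies on the recent solution of Pouzet's conjecture for graphs by Dumas and Lopez [5] and by Duron, Mählmann and Toruńczyk [6]. Theorems 3.1, 3.2, 4.1 and 6.1 are independent of that work.

### 1.2 Organization

Section 2 fixes notation. Part I treats theories. In Part II, Section 4 proves the converse for EBSP, Section 5 isolates two obstructions to well-quasi-ordering, and Sections 6 and 7 turn them into failures of GLT(k).

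## 2. Background and preliminaries

Vocabularies are finite and structures are non-empty. A *$k$-ary cover* of $\mathfrak A$ is a non-empty family of substructures such that every set of at most $k$ elements lies in one of them.

Fix a class $\mathcal S$ of structures. A sentence or theory is:

- $PSC(k)$ over $\mathcal S$ if each model in $\mathcal S$ has a set of at most $k$ elements, a *$k$-crux*, such that every substructure in $\mathcal S$ containing it is a model;
- $PSC(\aleph_0)$ over $\mathcal S$ if each model in $\mathcal S$ has a finite crux;
- $PCE(k)$ over $\mathcal S$ if every member of $\mathcal S$ with a $k$-ary cover by models from $\mathcal S$ is a model.

"Modulo $V$" means over the models of the theory $V$. A sentence is $PSC(k)$ iff its negation is $PCE(k)$.

Let $\mathcal L$ be FO or MSO. We say *$\mathcal L$-GLT(k) holds over $\mathcal S$* if every $\mathcal L$ sentence that is $PSC(k)$ over $\mathcal S$ is equivalent over $\mathcal S$ to an $\exists^k\forall^*$ FO sentence. Equivalently, every $PCE(k)$ sentence of $\mathcal L$ is equivalent to a $\forall^k\exists^*$ FO sentence. GLT(k) means FO-GLT(k).

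In Part II structures are finite and relational, and *hereditary* means closed under induced substructures. The class $\mathcal S_p$ consists of the members of $\mathcal S$ with each element given one of $p$ labels, in all possible ways. The class $\mathcal S$ is *$p$-wqo* if $\mathcal S_p$ has no infinite antichain under embeddings.

The property $\mathcal L$-EBSP$(\mathcal S,k)$ asks for a function $f$ as follows. For all $m$, all $\mathfrak A\in\mathcal S$ and all $k$-tuples $\bar a$ of $\mathfrak A$, some substructure in $\mathcal S$ of size at most $f(m)$ contains $\bar a$ and gives it the same $\mathcal L$-type of rank $m$.

**Fact 2.1** ([12, Lemma 4.1.3], [15]). Let $W$ be a consistent theory. Every $\omega$-saturated model of the $\forall^k\exists^*$ consequences of $W$ has a $k$-ary cover by models of $W$.

**Fact 2.2** ([12, Theorem 9.1.2 and Lemma 10.4.1]). $\mathcal L$-EBSP$(\mathcal S,k)$ entails $\mathcal L$-GLT(k) over every hereditary subclass of $\mathcal S$.

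# Part I. Classical Model Theory

## 3. Characterizations: the case of theories

The two results of this part are the following. Free variables can be treated as constants, so we omit them.

**Theorem 3.1.** Let $V,T$ be theories and $k\in\mathbb N$.

1. $T$ is equivalent modulo $V$ to a theory of $\exists^k\forall^*$ sentences iff the following holds: whenever a model of $V\cup T$ has a $k$-ary cover by pairwise elementarily equivalent models of $V$, the members of the cover are models of $T$.
2. If $T$ is $PSC(k)$ modulo $V$, then $T$ is equivalent modulo $V$ to a theory of $\exists^k\forall^*$ sentences.

Hypothesis 5.2.2 of [12] asserts that every model of a $PSC(k)$ theory has a $k$-crux that remains a crux in some $\omega$-saturated elementary extension. Below, theories are viewed as points of the Cantor space of sets of sentences.

**Theorem 3.2.** There is a finite vocabulary over which the following hold for every $k\ge1$, with $V$ empty.

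1. Hypothesis 5.2.2 is false.
2. There is no analytic set $\Phi$ of theories such that a theory is $PSC(k)$ iff it is equivalent to a member of $\Phi$. The same holds for $PSC(\aleph_0)$.

Part 2 excludes any class of theories given by restricting the shape of the axioms, and any arithmetically defined class.

*Proof of Theorem 3.1.* (1) *Only if:* The witnesses of an $\exists^k\forall^*$ axiom lie in some member of the cover. That member satisfies the axiom, and hence so do all members.

*If:* Let $\Delta$ be the set of $\exists^k\forall^*$ consequences of $V\cup T$, and let $\mathfrak B\models V\cup\Delta$. We show $\mathfrak B\models T$. Let $\Gamma$ be the set of $\forall^k\exists^*$ sentences true in $\mathfrak B$. Up to equivalence, $\Gamma$ is closed under conjunction. If $V\cup T\cup\Gamma$ were inconsistent, compactness would put the negation of a member of $\Gamma$ in $\Delta$, which is impossible.

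So $V\cup T\cup\Gamma$ has an $\omega$-saturated model. By Fact 2.1 with $W=\mathrm{Th}(\mathfrak B)$, this model has a $k$-ary cover by structures elementarily equivalent to $\mathfrak B$. These satisfy $T$ by assumption, so $\mathfrak B\models T$.

(2) In a cover as in (1), some member contains a crux and so satisfies $T$. Then all members do. ∎

*Proof of Theorem 3.2.* The vocabulary has a binary relation $<$, a unary relation $P$, a constant $0$, unary functions $s,\pi$ and a binary function $g$. The *spine* $N$ is the set of fixed points of $\pi$, and the *fibre* over $n\in N$ is $\pi^{-1}(n)$. The *height* of $x\in N$ is the least $h$ with $s^h(x)=0$, or $\infty$ if there is none.

For a prefix-closed set $Y$ of binary words, $T_Y$ has these universal axioms.

- The relation $<$ is a linear order, and all values of $0,s,\pi,g$ lie in $N$. The least element of $N$ is $0$, and $s(0)=0$. For every other $x\in N$, $s(x)$ is the immediate predecessor of $x$ in $N$.
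- If $x<x'$ lie outside $N$, $y\in N$ and $\pi x=\pi x'<y$, then $g(x,y)<g(x',y)$.
- For each word $u\notin Y$, the values of $P$ on the elements of heights $0,\dots,|u|-1$ do not spell $u$.

It also contains, for every $n$, the sentence
$$\tau_n:\quad \exists x\,(x\in N\wedge \mathrm{height}(x)\ge n)\ \vee\ \psi,$$
where
$$\psi=\exists x\forall y\,\big(\neg P(\pi x)\wedge \pi y\le\pi x\wedge(\pi y=\pi x\to x\le y)\big).$$
Thus $\psi$ says that the spine has a last element, which is not in $P$ and whose fibre has a least element.

**Claim.** If $Y$ has an infinite branch with infinitely many 1s, then $T_Y$ is not $PSC(\aleph_0)$. Otherwise $T_Y$ is $PSC(1)$.

Given such a branch, take the model $N=\omega$ with $\pi$ the identity, $g=0$ and $P$ spelling the branch. Every finite set lies in a finite initial segment ending in $P$. Such a segment violates $\tau_n$ for large $n$, so there is no finite crux.

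Now suppose there is no such branch, and take any model of $T_Y$. An element of infinite height is a crux. If $N$ is finite, then $\psi$ holds and its witness is a crux. Otherwise $N\cong\omega$ and $P\cap N$ is finite. For $y>n$ in $N$, the map $g(\cdot,y)$ embeds the fibre over $n$, apart from $n$ itself, into $\omega$. So every fibre is well-ordered. Any $a\in N$ beyond $P\cap N$ is then a crux, since a substructure containing $a$ has an infinite spine or satisfies $\psi$. The Claim follows.

(1) Let $Y=0^*$, so that $T_Y$ is $PSC(1)$. Let $\mathfrak A$ have spine $\omega$ and $P=\emptyset$. Its fibre over $n$ is $(n,0)<(n,1)<\dots<n$, and the fibres are ordered by $n$. Put $g((n,i),y)=i$ when $y\in N$ and $y>n$. All other values of $g$, and the values of $s$ off the spine, are $0$. Then $\mathfrak A\models T_Y$.

Let $\mathfrak A^+$ be an $\omega$-saturated elementary extension and $C$ a finite subset of $\mathfrak A$. Choose $n$ larger than every number occurring in $C$. Let $Z$ be the set of elements of $\mathfrak A^+$ in the fibre over $n$ that lie above all the $(n,i)$ and below $n$. It is non-empty by saturation. It has no least element, since it is closed under immediate predecessors.

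The set $\{0,\dots,n\}\cup C\cup Z$ is a substructure, because $g(z,y)=0$ for $z\in Z$ and every $y$ in this set. It violates $\tau_{n+1}$. So no finite subset of $\mathfrak A$ is a crux of $\mathfrak A^+$.

(2) For a tree $R\subseteq\omega^{<\omega}$, let $Y(R)$ consist of the prefixes of the words $0^{z_1}1\cdots0^{z_j}10^t$ with $(z_1,\dots,z_j)\in R$ and $t\geq0$. The map $R\mapsto T_{Y(R)}$ is continuous. By the Claim, $T_{Y(R)}$ is $PSC(k)$ iff it is $PSC(\aleph_0)$ iff $R$ is well-founded.

Equivalence of theories is a Borel relation, by compactness. So an analytic $\Phi$ would make the set of well-founded trees analytic, which it is not [8, §27.A]. ∎

# Part II. Finite Model Theory

## 4. GLT(k) entails EBSP

A model of a sentence is *minimal* if none of its proper substructures is a model. We prove the following converse of Fact 2.2.

**Theorem 4.1.** For a hereditary class $\mathcal S$ and $k\in\mathbb N$, the following are equivalent.

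- (a) For all $p$, every $\mathcal L$ sentence has finitely many minimal models in $\mathcal S_p$, up to isomorphism.
- (b) $\mathcal L$-EBSP$(\mathcal S_p,k)$ holds for all $p$.
- (c) For all $p$, $\mathcal L$-GLT(k) holds over every hereditary subclass of $\mathcal S_p$.

For $\mathcal L=$ MSO they are also equivalent to:

- (d) MSO-GLT(k) holds over $\mathcal S_p$ for all $p$.

Since (a) does not mention $k$, none of the conditions depends on $k$.

*Proof.* (a)⇒(b): Mark the entries of $\bar a$ by $k$ new unary predicates. The marked structures have finitely many theories of rank $m+k$, each axiomatized by one sentence. Every marked structure contains a minimal model of its own sentence. That model has bounded size by (a), contains $\bar a$, and gives $\bar a$ the same type of rank $m$.

(b)⇒(c) is Fact 2.2, and (c)⇒(d) is trivial.

Now suppose that $\theta$ has arbitrarily large minimal models in $\mathcal S_p$. We refute (c), and for MSO also (d). Regard $\mathcal S_{2p}$ as $\mathcal S_p$ with a further unary predicate $P$. Let $\psi$ be the MSO sentence

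> some substructure satisfies $\theta$ and has at most $k$ elements in $P$.

The device of counting $P$ is from [12, Proposition 8.1.1]. The sentence $\psi$ is preserved under extensions, so it is $PCE(k)$.

Let $\mathcal D$ be the hereditary closure of the structures $(\mathfrak G,X)$, where $\mathfrak G\in\mathcal S_p$ is a minimal model of $\theta$ and the arbitrary subset $X$ interprets $P$. By minimality, $\psi$ is equivalent over $\mathcal D$ to the $\mathcal L$ sentence $\theta\wedge|P|\le k$. It therefore suffices to show that $\psi$ is not equivalent over $\mathcal D$ to any $\forall^k\bar x\,\exists^n\bar y\,\chi$ with $\chi$ quantifier-free.

Suppose it is, and take a minimal model $\mathfrak G$ with $N$ elements. For each $k$-tuple $\bar a$ and each set $Y$ with $|Y|\le k$, we have $(\mathfrak G,Y)\models\psi$. Fix $\bar b$ with $(\mathfrak G,Y)\models\chi(\bar a,\bar b)$, and let $W(\bar a,Y)$ be the set of entries of $\bar a\bar b$. It has at most $k+n$ elements.

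If $|X|=k+1$, then $(\mathfrak G,X)\not\models\psi$, so some $\bar a$ has no witness in $(\mathfrak G,X)$. For each proper subset $Y$ of $X$, the set $W(\bar a,Y)$ must meet $X\setminus Y$. Otherwise $(\mathfrak G,X)$ and $(\mathfrak G,Y)$ would agree on it, and $\bar b$ would be a witness.

Hence $X$ can be listed as $x_0,\dots,x_k$ with $x_i\in W(\bar a,\{x_0,\dots,x_{i-1}\})$ for every $i$. Counting the choices gives
$$\binom N{k+1}\le N^k(k+n)^{k+1},$$
which is false for large $N$. ∎

## 5. Two obstructions to well-quasi-ordering

From now on $\mathcal C$ is a hereditary class of finite simple graphs, and $E(u,v)\in\{0,1\}$ denotes adjacency.

**Patterns** [3, 6]. An *$(m,r)$-pattern* is a graph on $[m]\times[r]$ with *layers* $L_j=[m]\times\{j\}$, such that:

- each layer is a clique or an independent set;
- distinct non-consecutive layers are completely adjacent or completely non-adjacent;
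- for each $j<r$ there is a relation $\sim_j$ among $=,\ne,<,\le,>,\ge$ such that $(i,j)$ and $(i',j+1)$ are adjacent iff $i\sim_j i'$.

The class $\mathcal C$ is *pattern-free* if for some $m,r$ it contains no $(m,r)$-pattern.

**Twisted paths.** Let $\Sigma$ be finite and $F:\Sigma^2\to\{0,1\}$. In a graph with a colouring $c$ by $\Sigma$, write
$$u\to v\quad\text{iff}\quad u\neq v\ \text{ and }\ E(u,v)\ne F(c(u),c(v)).$$
Distinct vertices $v_1,\dots,v_\ell$ form a *twisted path* if, for $i<j$, we have $v_i\to v_j$ exactly when $j=i+1$. Every shortest directed path for $\to$ is a twisted path.

The class $\mathcal C$ has *long twisted paths* if, for one fixed pair $(\Sigma,F)$, it contains twisted paths of every length. Induced paths are the case $F=0$. The graph studied in [2] gives another example, and the notion is a relative of the periodic antichains of [5].

The aim of this section is the following.

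**Proposition 5.1.** Suppose $\mathcal C$ is not 2-wqo. If $\mathcal C$ is pattern-free or has bounded clique-width, then it has long twisted paths.

We recall the results we need. For disjoint vertex sets $A,B$, let $\mathrm{rk}(A,B)$ be the rank over $\mathbb F_2$ of their adjacency matrix. A set $X$ is *well-linked* if $\mathrm{rk}(Z,V\setminus Z)\ge\min(|X\cap Z|,|X\setminus Z|)$ for all $Z\subseteq V$.

Say that $\mathcal C$ has the *separator property* if there is $d$ as follows. For each $m$, and each vertex set $X$ in a graph of $\mathcal C$ that is large enough in terms of $m$, there is a partition $P_1,\dots,P_m$ of the vertices, each part meeting $X$, with $\mathrm{rk}(P_{<\alpha},P_{>\alpha})\le d$ for all $\alpha$. Here $P_{<\alpha}$ and $P_{>\alpha}$ are the unions of the earlier and the later parts.

Say that $\mathcal C$ *existentially transduces paths* if there are $p$ and an existential formula $\eta(x,y)$ that defines arbitrarily long paths on vertex subsets of members of $\mathcal C_p$.

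**Fact 5.2.**

1. A hereditary 2-wqo graph class is $p$-wqo for all $p$ ([6, Theorem 1.4], which uses [5]).
2. A pattern-free class has the separator property ([6, Separator Lemma]).
3. A hereditary class of bounded clique-width that is not 2-wqo existentially transduces paths ([5, Theorem 6]).
4. Clique-width is bounded iff rank-width is, and a graph of rank-width greater than $t$ has a well-linked set of size $t$ ([11, Proposition 6.3 and Theorem 5.2]).

Classes of bounded rank-width also have the separator property. Root a rank decomposition, and descend always to a child containing at least half of the remaining elements of $X$. This gives nested sets of bounded cut-rank, along which the number of elements of $X$ drops at least $\log_2|X|$ times. Differences of these sets are the required parts.

**Lemma 5.3.** Suppose $\mathcal C$ has the separator property and no long twisted paths. Then there is $q$ as follows. For each $\ell$, and each large enough vertex set $X$ in a graph of $\mathcal C$, there are a colouring $c$ by $[q]$, a map $F:[q]^2\to\{0,1\}$, and a partition $Z_1,\dots,Z_\ell$ of the vertices, each part meeting $X$, such that
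$$E(u,v)=F(c(u),c(v))\qquad\text{whenever }u\in Z_i,\ v\in Z_j,\ i<j.$$

*Proof.* Put $q=2^d\cdot2^{2^d}$. There are finitely many maps $F$ on $[q]^2$, so one number $\lambda$ bounds the number of vertices of all twisted paths in $\mathcal C$ with $q$ colours. Let $t=\ell(2\lambda+1)$, and take a separator partition with $m$ very large.

Call two vertices of $P_{<\alpha}$ *$\alpha$-equivalent* if they have the same neighbours in $P_{>\alpha}$. Number the classes by elements of $[2^d]$. For $\alpha<\beta$, each $\alpha$-class lies in a $\beta$-class, which gives a partial map $h_{\alpha\beta}$ on $[2^d]$. By Ramsey's theorem there are $1=\alpha_0<\alpha_1<\dots<\alpha_t$ such that $h_{\alpha_i\alpha_j}$ is the same map $h$ for all $1\le i<j\le t$.

For $1\le i\le t$, let $Q_i$ be the union of the $P_\alpha$ with $\alpha_{i-1}\le\alpha<\alpha_i$. Let $Q_{t+1}$ be the rest. For $v\in Q_j$, let $a(v)$ be the number of its $\alpha_j$-class, and let $b(v)$ be the set of numbers of the $\alpha_{j-2}$-classes adjacent to it. Undefined values are chosen arbitrarily. Put $c(v)=(a(v),b(v))$.

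If $u\in Q_i$, $v\in Q_j$ and $j\ge i+3$, then $u$ and $v$ are adjacent iff $h(a(u))\in b(v)$. Take this condition as $F$. Then an arc $u\to v$ advances by at most two of the sets $Q_i$.

Let $R_s$ be the set of vertices reachable along $\to$ from $Q_1\cup\dots\cup Q_s$. Shortest directed paths are twisted, so $R_s\subseteq Q_1\cup\dots\cup Q_{s+2\lambda}$. Put $s_i=i(2\lambda+1)$ and $R_0=\emptyset$. Let $Z_i=R_{s_i}\setminus R_{s_{i-1}}$ for $i<\ell$, and let $Z_\ell$ be the rest.

Each $Z_i$ contains $Q_{s_i}$, so it meets $X$. No arc leaves any $R_s$, which gives the displayed equation. ∎

*Proof of Proposition 5.1.* Under either hypothesis, $\mathcal C$ has the separator property. Suppose it has no long twisted paths.

We first bound the clique-width. As in [6] we exclude large well-linked sets, with Lemma 5.3 replacing the use of well-quasi-ordering there. Apply the lemma to a large well-linked set $X$, with $\ell=2q+2$. The set $Z_1\cup\dots\cup Z_{q+1}$ has cut-rank at most $q$, yet $X$ has at least $q+1$ elements on each side. This is impossible, so the clique-width is bounded by Fact 5.2(4).

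By Fact 5.2(3), an existential formula $\eta$, which we may take symmetric, defines arbitrarily long paths. Apply the lemma to the vertex set $X$ of such a path, with $\ell$ large. At least $\ell-1$ edges of the path join different parts.

Write each such edge as $(x,y)$ with $x$ in the earlier part, and extend it by witnesses for $\eta$ to a tuple. Call an entry *low* if its part is no later than that of $x$, and *high* otherwise. For large $\ell$, five of these tuples have the same quantifier-free type, the same colours and the same low positions.

Among the five, choose one whose vertex $x=x^*$ lies in the earliest part. Combine its low entries with the high entries of any of the five. Every low entry of the new tuple lies in an earlier part than every high entry. So the adjacencies between them are given by $F$, and the new tuple has the same quantifier-free type.

Hence $\eta(x^*,y)$ holds for the vertex $y$ of each of the five edges. At least three of these vertices are distinct, which is impossible in a path. ∎

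## 6. Failure of GLT(k) over classes with long twisted paths

The next theorem extends the obstruction of [12, Theorem 8.2.2], in the presence of labels, from induced paths and $k\geq2$ to twisted paths and $k\geq1$.

**Theorem 6.1.** Suppose $\mathcal C$ has long twisted paths, and let $k\ge1$. For some $p$ there is an FO sentence that is $PSC(1)$ over $\mathcal C_p$ but not equivalent over $\mathcal C_p$ to any $\exists^k\forall^*$ sentence.

We first fix a convenient infinite twisted path. A bi-infinite word is *uniformly recurrent* if each of its factors occurs with bounded gaps. Every non-empty subshift contains such a word.

The colour words of the twisted paths in $\mathcal C$ form an infinite language closed under factors. So there is a uniformly recurrent $c\in\Sigma^{\mathbb Z}$ all of whose factors belong to this language. Choose $w$ such that each $c_i$ equals one of $c_{i-1},\dots,c_{i-w}$, and put $\rho=w+3$. By passing to a word in the orbit closure of $\hat c=(c_i,\ i\bmod\rho)_{i\in\mathbb Z}$, we may assume that $\hat c$ is uniformly recurrent too.

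Let $H$ be the graph on $\mathbb Z$ that is a twisted path with colours $c$, labelled by $\hat c$. The graphs underlying its finite induced subgraphs all belong to $\mathcal C$.

**Lemma 6.2.** There is an existential formula $\sigma(x,y)$ with these properties in every induced subgraph of $H$. If $\sigma(x,y)$ holds, then $y=x+1$. If $x-w,\dots,x+1$ are all present, then $\sigma(x,x+1)$ holds.

*Proof.* Let $\sigma(x,y)$ say that $y\equiv x+1\pmod\rho$ and that, for some $1\le d\le w$, there is a chain
$$x_d\to\dots\to x_1\to x\to y\qquad\text{with } c(x_d)=c(x)\ \text{ and }\ x_d\not\to y.$$
The second property follows by taking $x_t=x-t$.

For the first, note that $u\to v$ implies $v\le u+1$. Hence $x_d\ge x-w$. If $y\ne x+1$, the residues force $y\le x-w-2$. Then $x$ and $x_d$ have the same colour and both are at least $y+2$. So $x\to y$ iff $x_d\to y$, a contradiction. ∎

*Proof of Theorem 6.1.* We construct a $PCE(1)$ sentence $\theta$ that is not equivalent to any $\forall^k\exists^*$ sentence.

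**The sentence.** Besides a colour and a residue, each label specifies a *zone* and a *role*. The zones are the two-element subsets of $\{0,\dots,2k\}$. The roles are *idle*, *source*, *plain*, *a-stop* and *b-stop*. Sources and plain vertices are called *live*.

Write $u\triangleright v$ if $\sigma(u,v)$ holds, $u$ is live, $v$ is not idle, and the two have the same zone. This is an existential formula. Consider the following sentences.

- Ax: each vertex has at most one $\triangleright$-successor and at most one $\triangleright$-predecessor, no source has a $\triangleright$-predecessor, and each zone has at most one source.
- Good: each zone has a source, and each live vertex has a $\triangleright$-successor.
- $U_j$, for $0\le j\le2k$: zone $\{i,j\}$ has no a-stop if $i<j$, and no b-stop if $i>j$.

Ax is equivalent to a universal sentence. Put
$$\theta=\neg\mathrm{Ax}\ \vee\ \Big(\mathrm{Good}\wedge\bigvee_jU_j\Big).$$

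**$\theta$ is $PCE(1)$.** Let $\mathfrak A\in\mathcal C_p$ have a 1-ary cover by models of $\theta$. We may assume $\mathfrak A\models\mathrm{Ax}$. Then each member of the cover satisfies Ax, Good and some $U_j$. Within a member, the $\triangleright$-chain from a source never repeats a vertex, so it ends at a stop of the same zone.

Suppose one member satisfies $U_i$ and another satisfies $U_j$, with $i<j$. The chain from the source of zone $\{i,j\}$ ends at an a-stop in the first and at a b-stop in the second. Both are $\triangleright$-chains of $\mathfrak A$ from the same vertex. This contradicts Ax, since stops have no successors.

So all members satisfy the same $U_j$. As they cover the vertices, $\mathfrak A$ satisfies $U_j$ and Good, and hence $\theta$.

**$\theta$ is not $\forall^k\exists^*$.** Suppose $\theta$ is equivalent over $\mathcal C_p$ to $\forall^k\bar x\,\exists^n\bar y\,\chi$, with $\chi$ quantifier-free. By uniform recurrence, choose $0=r_0<r_1<\dots<r_{n+1}$ with this property: for all $x$ and $t\le n$, the factor of $\hat c$ on $[x-r_t,x+r_t]$ occurs again shifted by some $\delta$ with $r_t<\delta<r_{t+1}-r_t$.

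Let $\mathfrak A$ be induced in $H$ on disjoint intervals, one for each zone. The roles along each interval are
$$\text{idle}^{\,w}\ \ \text{source}\ \ \text{plain}^{\,r_{n+1}}\ \ \text{a-stop}\ \ \text{plain}^{\,r_{n+1}}\ \ \text{b-stop}.$$
By Lemma 6.2, $\mathfrak A$ satisfies Ax and Good. It satisfies no $U_j$, so some $k$-tuple $\bar a$ has no witness for $\chi$ in $\mathfrak A$. The zones met by $\bar a$ involve at most $2k$ indices. Choose $j$ belonging to none of them.

Form $\mathfrak B$ from $\mathfrak A$ as follows. In each zone $\{i,j\}$ with $i>j$, delete everything after the a-stop. In each zone $\{i,j\}$ with $i<j$, make the a-stop plain. Then $\mathfrak B\models\mathrm{Good}\wedge U_j$, so $\mathfrak B\models\chi(\bar a,\bar b)$ for some $\bar b$.

Consider each relabelled vertex $x$. Since $\bar b$ has $n$ entries, there is $t\le n$ such that no entry is at a distance in $(r_t,r_{t+1}]$ from $x$. Shift the entries within distance $r_t$ of $x$ by the corresponding $\delta$. They land in $[x+1,\,x+r_{t+1}-1]$, on plain vertices of $\mathfrak A$ with the same colours and residues.

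These shifts fix $\bar a$. On the entries of $\bar a\bar b$ they preserve the labels, the order, and which pairs are consecutive integers. Hence they preserve adjacency. So $\bar a$ has a witness in $\mathfrak A$, a contradiction. ∎

## 7. The range of GLT(k) over hereditary graph classes

We can now state the characterization.

**Theorem 7.1.** For a hereditary graph class $\mathcal C$ and $k\in\mathbb N$, the following are equivalent.

1. $\mathcal C$ is 2-wqo.
2. FO-EBSP$(\mathcal C_p,k)$ holds for all $p$.
3. MSO-EBSP$(\mathcal C_p,k)$ holds for all $p$.
4. For all $p$, GLT(k) holds over every hereditary subclass of $\mathcal C_p$.
5. MSO-GLT(k) holds over $\mathcal C_p$ for all $p$.

If $k\ge1$, and $\mathcal C$ has bounded clique-width or is pattern-free, they are also equivalent to:

6. GLT(k) holds over $\mathcal C_p$ for all $p$.

The condition $k\ge1$ is needed for (6). Disjoint unions of paths have bounded clique-width and are not 2-wqo, but their labelled expansions satisfy GLT(0) by [1].

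It remains to deal with patterns. A vertex *distinguishes* two other vertices if it is adjacent to exactly one of them. Following such vertices from layer to layer is an idea from [6]. To express it in FO we add guard vertices, which control pairs taken from different layers.

**Lemma 7.2.** If $\mathcal C$ is not pattern-free, then for some $p$ an FO sentence has arbitrarily large minimal models in $\mathcal C_p$.

*Proof.* Take an $(m,r)$-pattern in $\mathcal C$ with $m=2r+2$. In each layer $L_j$ keep two *guards*, in rows $1$ and $m$, and two *active* vertices, in rows $a_j<b_j$. Start with $(a_1,b_1)=(2,m-1)$. If $\sim_j$ is $=$ or $\ne$, keep the same active rows in the next layer. Otherwise put $(a_{j+1},b_{j+1})=(a_j+1,b_j-1)$.

Label each kept vertex by its status as guard or active, by $j\bmod3$, and by whether $j=1$ or $j=r$. Call the result $\mathfrak G$. From the definition of a pattern:

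$(*)$ No guard distinguishes the active pair of $L_j$. Only vertices of $L_{j\pm1}$ can distinguish it, and for $j<r$ both active vertices of $L_{j+1}$ do.

Let $\theta$ be the conjunction of two statements.

- The first layer has two active vertices.
- Let $u\neq v$ be active, of the same residue, outside the last layer, and distinguished by no guard. Then two active vertices of the next residue distinguish $u$ and $v$.

We check that $\mathfrak G\models\theta$. Let $u\in L_j$ and $v\in L_{j'}$ be as in the second statement. If $j=j'$, apply $(*)$.

Otherwise $|j-j'|\ge3$, so $v$ has the same adjacency $\varepsilon$ to all of $L_{j+1}$. No guard distinguishes $u$ and $v$, so $u$ has adjacency $\varepsilon$ to both guards of $L_{j+1}$. This is impossible if $\sim_j$ is an order relation, so $\sim_j$ is $=$ or $\neq$. The active vertex of $L_{j+1}$ in the row of $u$ then has adjacency $1-\varepsilon$ to $u$, and so distinguishes $u$ and $v$. Symmetrically, so does an active vertex of $L_{j'+1}$. Thus $\mathfrak G\models\theta$.

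A substructure of $\mathfrak G$ satisfying $\theta$ contains the active pair of $L_1$. If it contains the active pair of $L_j$ with $j<r$, then by $(*)$ and the residues it contains that of $L_{j+1}$. So any minimal model inside $\mathfrak G$ has at least $2r$ vertices. ∎

*Proof of Theorem 7.1.* Theorem 4.1 gives (2)⇔(4) and (3)⇔(5). The implications (3)⇒(2) and (4)⇒(6) are trivial.

(1)⇒(3): The minimal models of a sentence form an antichain. By Fact 5.2(1) there are finitely many in $\mathcal C_p$, and Theorem 4.1 applies.

(2)⇒(1): Suppose $\mathcal C$ is not 2-wqo. If it is not pattern-free, condition (a) of Theorem 4.1 fails for FO by Lemma 7.2. If it is pattern-free, then GLT(1) fails over some $\mathcal C_p$ by Proposition 5.1 and Theorem 6.1, so (a) fails again. In both cases (2) fails for every $k$.

(6)⇒(1): Under the extra hypothesis, this is Proposition 5.1 followed by Theorem 6.1. ∎

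## 8. Directions for future work

The main question we leave open is whether (6) implies (1) in Theorem 7.1 for every hereditary graph class and $k\ge1$. A counterexample would contain all sizes of patterns but have no long twisted paths.

Lopez conjectured that every hereditary graph class that is not 2-wqo existentially transduces paths ([10, Conjecture 26], restated in [5]). That conjecture is false. By Lemma 6.2, the example below has no long twisted paths, so the remaining case does occur.

**Proposition 8.1.** Let $\gamma\in(0,1/4)$ be irrational. Join distinct points of $\mathbb Q/\mathbb Z$ when their circular distance $\|u-v\|$ is less than $\gamma$. The finite induced subgraphs form a class that is not 2-wqo and does not existentially transduce paths.

*Proof.* For small $\varepsilon>0$, rational points close enough to $j(\gamma+\varepsilon/2)+i\varepsilon$ form an $(m,r)$-pattern in which every $\sim_j$ is $>$. So the class is not 2-wqo, by Lemma 7.2 and Fact 5.2(1).

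Suppose a symmetric existential formula $\eta(x,y)$, with $s$ variables in all, defines arbitrarily long paths. Choose $\delta>0$ with $\|j\gamma\|>s\delta$ for $1\le j\le s$, and cut the circle into arcs of length at most $\delta$. Extend the edges of a long path to witnessing tuples. By pigeonhole, many of these have the same quantifier-free type and have their $t$-th entry in the same arc $I_t$, for each $t$. After dropping repetitions, the entries of each tuple are distinct.

Let $c_t$ be the midpoint of $I_t$. Link $t$ and $t'$ if $\|c_{t'}-c_t-e\gamma\|\le\delta$ for some $e\in\{-1,0,1\}$. If they are not linked, then $I_t$ and $I_{t'}$ are disjoint and adjacency between them is constant.

By the choice of $\delta$, the value $e$ of a link is unique, and the values sum to zero around every cycle of links. So there are integers $e_t$ with $e=e_{t'}-e_t$ on every link. Give the $t$-th entry $u_t$ the coordinate $z_t=u_t-e_t\gamma$. The coordinates within a tuple are distinct, since $\gamma$ is irrational. Those of one component of links lie in a common arc of length at most $s\delta$, and their order there determines the adjacencies along the links.

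Take five tuples inducing the same orders. By symmetry, assume $z_x<z_y$ if $x$ and $y$ lie in the same component. Choose the tuple with least $z_x$, and keep those of its entries that lie in the component of $x$ and have $z_t\le z_x$. Take the remaining entries from any of the five tuples. The orders are unchanged, so the new tuple witnesses $\eta$. As in Proposition 5.1, some vertex of the path then has three neighbours, a contradiction. ∎

Two further questions are whether the labels in Theorem 7.1 can be dispensed with by requiring EBSP$(\mathcal C,k)$ for all $k$, and whether the theorem extends to relational structures of higher arity.
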